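\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathbb{F}}

\title{On the stability of the correlation-immunity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fon-Der-Flaass, every nonconstant unbalanced Boolean function in $n$ variables has a nonzero Fourier coefficient of weight between $1$ and $2n/3$. We prove that this bound is not stable and that the stable bound is exactly $3n/4$. For $\tau>3/4$, a Boolean function whose Fourier coefficients of positive weight less than $\tau n$ have a small sum of squares is almost balanced or almost constant, with an estimate independent of $n$. For $\tau<3/4$, this is false.

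The same constant is the threshold for the arithmetic rigidity of orthogonal arrays. Above relative strength $3/4$, the size of a binary array with at most $2^{n+o(n)}$ rows is divisible by $2^{n-o(n)}$. Below $3/4$, every size from $n2^n$ on that is divisible by $2^{(1-\beta)n}$ occurs, for some $\beta>0$. At the bound $2n/3$ itself, we construct almost Boolean integer solutions of the equations of an equitable partition, for all dyadic densities close to a feasible one. We also prove that every equitable $2$-partition of a Hamming ball of suitable radius continues to the whole cube, which explains a computational observation of Krotov and Vorob'ev.
\end{abstract}

\section{Introduction}

Our subject is the conflict between being unbalanced and being highly correlation immune. A function $f:\{0,1\}^n\to\{0,1\}$ is \emph{correlation immune of order $t$} if fixing any $t$ arguments does not change its \emph{density}, the proportion of ones. It is \emph{unbalanced} if the density is not $0$, $1/2$, or $1$. Tarannikov, Korolev, and Botev \cite{TKB} showed that $t\le(3n-5)/4$ for unbalanced functions. Fon-Der-Flaass \cite{FDFbound} improved this to $t\le 2n/3-1$ and proved that the extremal functions are equitable $2$-partitions of the $n$-cube; see \cite{Potapov} for a recent exposition. Khalyavin \cite{Khal} extended the inequality to orthogonal arrays with fewer than $2^{n-1}$ rows.

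Up to complementation, the bound is known to be attained only for the densities $1/4$, $3/8$ \cite{Tar}, and $7/16$ \cite{FDF12}. Krotov and Vorob'ev \cite{KV} proved that if the ones and the zeros of an extremal function are in the reduced proportion $C:B$, then $3$ divides $CB$. The extremal functions in $12$ variables are classified in \cite{KV,Kro}. The main open question is which densities occur, and in particular whether there are finitely many of them.

We do not answer this question, and the three quotient matrices left open for $n=24$ in \cite{KV} remain open. What we determine is how much of the rigidity of highly correlation-immune functions survives when one of the hypotheses is relaxed. We consider three relaxations. In each of them there is a sharp threshold, and it is $3n/4$ rather than $2n/3$.

The first relaxation keeps the function Boolean and allows its Fourier coefficients of low weight to be small instead of zero. Let $\eta$ be the sum of the squares of the coefficients of positive weight less than $\tau n$. We prove that for $\tau>3/4$ the density $\rho$ satisfies
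$$\rho(1-\rho)\,|1-2\rho|\le 3\,\eta^{(\tau-3/4)^2/5}.$$
For $\tau<3/4$, there are functions of density close to $1/3$ with exponentially small $\eta$. So the constant $3/4$ of \cite{TKB}, although superseded for exact correlation immunity, is the correct one for approximate correlation immunity.

The second relaxation keeps the immunity exact and allows nonnegative integer values. These functions are the orthogonal arrays. If the strength is at least $\tau n$ with $\tau>3/4$, the denominator of $N/2^n$, where $N$ is the number of rows, is bounded by a polynomial in $N/2^n$. If $\tau<3/4$, the denominator can be exponential in $n$ while $N/2^n<n+1$.

The third relaxation keeps the linear equations of an equitable partition and allows integer values other than $0$ and $1$ on a small set of vertices. Below $3n/4$, and in particular at $2n/3$, solutions exist for every dyadic density close to a feasible one, whether or not the condition of \cite{KV} holds. Above $3n/4$, the variance of a solution grows with the denominator of the density.

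The last result concerns ordinary equitable partitions. In \cite{KV}, it was found by computer that every $4$-local partition with quotient matrix $[[0,12],[4,8]]$ continues to the whole $12$-cube, and the authors noted that they had no theoretical proof. The same behaviour was observed for $[[2,10],[6,6]]$ in \cite{Kro}. We prove it for all admissible quotient matrices.

Several ingredients come from earlier work. The third moment is the tool of \cite{FDFbound}, and positivity conditions for triples of vertices were studied in \cite{KroInter}. Integrality of sums over faces is used in \cite{FDF12,KV}. Our correction terms, a character multiplied by a function of other coordinates, are modelled on the splitting construction of \cite{FDFperf}. Passing from Cayley graphs to cubes is a standard technique, see \cite{GK}.

Section~\ref{s:def} contains the definitions and two short lemmas. The stable bound (Theorem~\ref{th:stable}) is proved in Section~\ref{s:stable}. Orthogonal arrays (Theorem~\ref{th:oa}) are treated in Section~\ref{s:oa}, signed partitions (Theorem~\ref{th:signed}) in Section~\ref{s:signed}, and local partitions (Theorem~\ref{th:local}) in Section~\ref{s:local}. In Section~\ref{s:disc}, we discuss what remains open.

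\section{Definitions and basic facts}\label{s:def}

The vertices of the \emph{$n$-cube} $Q_n$ are the vectors of $\F_2^n$, and $\bar x$ is adjacent to $\bar x+\bar e_i$, $i=1,\ldots,n$. The \emph{weight} $\wt(\bar x)$ is the number of ones in $\bar x$. A \emph{$j$-face} is obtained by fixing $n-j$ coordinates; the other $j$ coordinates are its \emph{directions}.

For real functions on $Q_n$, we write $\E f$ for the mean, $\Var f=\E f^2-(\E f)^2$, $\langle f,g\rangle=\E fg$, and $\|f\|_p=(\E|f|^p)^{1/p}$. The \emph{characters} are $\chi_{\bar y}(\bar x)=(-1)^{(\bar x,\bar y)}$, and the \emph{Fourier coefficients} are $\widehat f(\bar y)=\langle f,\chi_{\bar y}\rangle$. The \emph{spectrum} of $f$ is the set of nonzero $\bar y$ with $\widehat f(\bar y)\ne0$. We put
$$(T_if)(\bar x)=f(\bar x+\bar e_i),\qquad A=\frac1n\sum_{i=1}^nT_i .$$
Then $A\chi_{\bar y}=\theta(\bar y)\chi_{\bar y}$, where $\theta(\bar y)=1-2\wt(\bar y)/n$. The operator $A$ does not increase any of the norms $\|\cdot\|_p$, $p\ge1$.

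A Boolean function is correlation immune of order $t$ if and only if all words in its spectrum have weight greater than $t$. A function with nonnegative integer values, total sum $N>0$, and the same spectral property is the multiplicity function of an \emph{orthogonal array} OA$(N,n,2,t)$, see \cite{HSS}.

A partition $(C_0,C_1)$ of the vertex set is \emph{equitable} with \emph{quotient matrix} $[[a,b],[c,d]]$ if the indicator $f$ of $C_0$ satisfies
\begin{equation}\label{eq:eq}
\sum_{i=1}^n f(\bar x+\bar e_i)=c+(a-c)f(\bar x)
\end{equation}
for all $\bar x$, where $a+b=c+d=n$. For any real function $f$, equation \eqref{eq:eq} says that $\E f=c/(b+c)$ and that all words in the spectrum have weight $(b+c)/2$. We call $\tau=(b+c)/2n$ the \emph{level} of the matrix. A matrix is \emph{admissible} if it satisfies the following necessary conditions \cite{FDFperf,FDFbound}:
\begin{enumerate}
\item[(a)] the entries are nonnegative integers, $a+b=c+d=n$, and $b,c>0$;
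\item[(b)] $(b+c)/\gcd(b,c)$ is a power of $2$;
\item[(c)] if $b\ne c$, then $\tau\le2/3$.
\end{enumerate}

\begin{lemma}[\cite{FDFbound}]\label{l:third}
If all words in the spectrum of $f$ have weight greater than $2n/3$, then $\E(f-\E f)^3=0$.
\end{lemma}
\begin{proof}
The third moment is the sum of $\widehat f(\bar x)\widehat f(\bar y)\widehat f(\bar z)$ over the triples from the spectrum with $\bar x+\bar y+\bar z=\bar0$. In each coordinate, at most two words of such a triple have a one. So the three weights sum to at most $2n$, and there are no such triples.
\end{proof}

For a Boolean function of density $\rho$, the third moment equals $\rho(1-\rho)(1-2\rho)$, and the bound $t\le 2n/3-1$ follows.

\begin{lemma}\label{l:face}
Let $f$ be an integer-valued function whose mean, in lowest terms, has denominator $2^k$, $k\ge1$. If all words in its spectrum have weight at least $\tau n$, where $\tau\le 1$, then
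$$4\,(4-4\tau)^{k-1}\,\Var f\ge1 .$$
\end{lemma}
\begin{proof}
Clearly, $k\le n$. Take a set $J$ of $j=k-1$ coordinates. The sums of $f$ over the faces with directions $J$ are integers, and their average is half an odd integer. Hence their variance is at least $1/4$. This variance equals $4^j\sum\widehat f(\bar y)^2$, where the sum is over the words $\bar y$ of the spectrum that vanish on $J$. A word of weight at least $\tau n$ vanishes on a uniformly random $J$ with probability at most $(1-\tau)^j$. It remains to average over $J$.
\end{proof}

\section{The stable bound}\label{s:stable}

We measure the failure of correlation immunity by
$$\eta_\tau(f)=\sum_{0<\wt(\bar y)<\tau n}\widehat f(\bar y)^2 .$$
This is the squared distance from $f$ to the space of real functions whose spectrum consists of words of weight at least $\tau n$.

\begin{theorem}\label{th:stable}
\begin{itemize}
\item[\rm(i)] Let $3/4<\tau\le1$. For every $n$ and every $f:\F_2^n\to[0,1]$,
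$$\big|\E(f-\E f)^3\big|\le 3\,\eta_\tau(f)^{(\tau-3/4)^2/5}.$$
For a Boolean function of density $\rho$, the left side is $\rho(1-\rho)|1-2\rho|$.
\item[\rm(ii)] Let $\tau<3/4$. The indicator $f$ of the words whose weight is divisible by $3$ satisfies $|\E f-1/3|\le2^{-n}$ and $\eta_\tau(f)\le e^{-2(3/4-\tau)^2n}$.
\end{itemize}
\end{theorem}

Lemma~\ref{l:third} cannot be applied to the high part of $f$ in a useful way, because the discarded low part is small in $\|\cdot\|_2$ but may be large in $\|\cdot\|_3$. Part (ii) shows that this really happens. We replace the lemma by the following estimate, which involves only the norms $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{lemma}\label{l:heat}
Let $0\le\alpha\le1$, and let $u$ be a real linear combination of characters $\chi_{\bar y}$ with $\theta(\bar y)\le-\alpha$. Then for all $t\ge0$,
$$\big\|e^{-tA}(u^2)\big\|_1\le e^{(3/2-2\alpha)t}\,\|u\|_2^2 .$$
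\end{lemma}
\begin{proof}
Put $D_i=T_i+\frac12$ and $u_t=e^{tA/2}u$. For $r\ge0$, consider the nonnegative function
$$S_r=\frac1{n^r}\sum_{i_1,\ldots,i_r=1}^n\big(D_{i_1}\cdots D_{i_r}u_t\big)^2 .$$
The operator $D_i$ multiplies $\chi_{\bar y}$ by $(-1)^{y_i}+\frac12$, and
$$m(\bar y,\bar z):=\frac1n\sum_{i=1}^n\Big((-1)^{y_i}+\frac12\Big)\Big((-1)^{z_i}+\frac12\Big)
=\theta(\bar y+\bar z)+\frac{\theta(\bar y)+\theta(\bar z)}2+\frac14 .$$
Therefore,
$$S_r=\sum_{\bar y,\bar z}\widehat u(\bar y)\widehat u(\bar z)\,e^{t(\theta(\bar y)+\theta(\bar z))/2}\,m(\bar y,\bar z)^r\,\chi_{\bar y+\bar z}.$$
Summing the exponential series, we get
\begin{equation}\label{eq:sos}
e^{-tA}(u^2)=e^{t/4}\sum_{r\ge0}\frac{(-t)^r}{r!}\,S_r .
\end{equation}
Since $S_r\ge0$ and $m(\bar y,\bar y)=\frac54+\theta(\bar y)>0$, we have
$$\|S_r\|_1=\E S_r=\sum_{\bar y}\widehat u(\bar y)^2e^{t\theta(\bar y)}\Big(\frac54+\theta(\bar y)\Big)^r\le e^{-\alpha t}\Big(\frac54-\alpha\Big)^r\|u\|_2^2 .$$
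The triangle inequality in \eqref{eq:sos} completes the proof.
\end{proof}

A component of $u^2$ with $\theta\le-\alpha$ is multiplied by at least $e^{\alpha t}$ under $e^{-tA}$. This exceeds the growth allowed by Lemma~\ref{l:heat} exactly when $\alpha>1/2$, which corresponds to $\tau>3/4$. The next lemma turns this mismatch into an estimate.

\begin{lemma}\label{l:exp}
Let $H(z)=\sum_jc_je^{s_jz}$ be a finite sum with real $c_j$ and $s_j$, and $\sum_j|c_j|\le1$. Let $0<\kappa\le3/2$ and $R>0$. Assume that $0\le s_j\le3/2-\kappa$ for all $j$, and that $|H(t)|\le2e^{-\kappa t}$ for $0\le t\le R$. Then
$$|H(0)|\le2e^{-\kappa^2R/(6\pi^2)}.$$
\end{lemma}
\begin{proof}
Consider the quarter disc $|z|\le R$, $\mathrm{Re}\,z\ge0$, $\mathrm{Im}\,z\ge0$. The function $|e^{\kappa z}H(z)|$ is at most $2$ on its two radii and at most $e^{3R/2}$ on its arc. Put $\zeta=z^2/R^2$. The function
$$\omega(z)=\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$$
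is bounded and harmonic in the interior, equals $0$ on the radii and $1$ on the arc (apart from the two ends of the arc), and satisfies $\omega(z)\le\frac4\pi\arcsin|\zeta|\le2|\zeta|$. By the maximum principle, $\ln|e^{\kappa z}H(z)|\le\ln2+\frac{3R}2\omega(z)$. Hence,
\begin{equation}\label{eq:right}
\ln|H(z)|\le\ln2-\kappa\,\mathrm{Re}\,z+3|z|^2/R .
\end{equation}
As $H$ has real coefficients, \eqref{eq:right} holds in the whole right half of the disc. In the left half, $|H(z)|\le1$. Since $\ln|H|$ is subharmonic, averaging over the circle $|z|=r<R$ gives
$$\ln|H(0)|\le\ln2-\frac{\kappa r}\pi+\frac{3r^2}{2R}.$$
Take $r=\kappa R/(3\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
(i) Let $\eta=\eta_\tau(f)$. By Lemma~\ref{l:third}, we may assume $\eta>0$. Put $g=f-\E f$. Then $|g|\le1$, $\|g\|_2\le1/2$, $\|g^2\|_2\le1/2$, and $\eta\le1/4$. Write $g=u+v$, where $u$ collects the Fourier terms of weight at least $\tau n$. So $\|u\|_2\le1/2$ and $\|v\|_2=\sqrt\eta$. Put
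$$\alpha=2\tau-1,\qquad \kappa=3\alpha-\tfrac32=6\big(\tau-\tfrac34\big),\qquad R=\tfrac13\ln(1/\eta),$$
and define
$$H(z)=e^{-\alpha z}\big\langle u,e^{-zA}(g^2)\big\rangle=\sum_{\wt(\bar y)\ge\tau n}\widehat g(\bar y)\,\widehat{g^2}(\bar y)\,e^{(-\theta(\bar y)-\alpha)z}.$$
The exponents lie in $[0,1-\alpha]$, and $1-\alpha+\kappa=2\alpha-\frac12\le\frac32$. By the Cauchy--Schwarz inequality, the absolute values of the coefficients sum to at most $1/4$.

For real $t\ge0$, we split
$$\big\langle u,e^{-tA}(g^2)\big\rangle=\big\langle g,e^{-tA}(u^2)\big\rangle+\big\langle g,e^{-tA}(g^2-u^2)\big\rangle-\big\langle v,e^{-tA}(g^2)\big\rangle .$$
By Lemma~\ref{l:heat} and $|g|\le1$, the first term is at most $\frac14e^{(3/2-2\alpha)t}$ in absolute value. The operator $e^{-tA}$ increases each norm by a factor of at most $e^t$. Also,
$$\|g^2-u^2\|_1\le\|v\|_2\,\|g+u\|_2\le\sqrt\eta .$$
So the second and the third terms are bounded by $e^t\sqrt\eta$ and $\frac12e^t\sqrt\eta$, respectively. For $0\le t\le R$, we obtain
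$$e^{\kappa t}|H(t)|\le\tfrac14+\tfrac32\sqrt\eta\,e^{3t/2}\le2 .$$
Lemma~\ref{l:exp} now gives $|H(0)|\le2\eta^{\kappa^2/(18\pi^2)}$, and
$$\frac{\kappa^2}{18\pi^2}=\frac{2}{\pi^2}\Big(\tau-\frac34\Big)^2\ge\frac15\Big(\tau-\frac34\Big)^2 .$$
Finally, $|\E g^3-H(0)|=|\langle v,g^2\rangle|\le\frac12\sqrt\eta$, and the claim follows.

(ii) Let $\xi=e^{2\pi i/3}$ and $h(\bar x)=\xi^{\wt(\bar x)}$, so that $f=(1+h+\overline h)/3$. The function $h$ is a product of functions of one variable, whence
$$|\widehat h(\bar y)|^2=\Big|\frac{1-\xi}2\Big|^{2\wt(\bar y)}\Big|\frac{1+\xi}2\Big|^{2(n-\wt(\bar y))}=\Big(\frac34\Big)^{\wt(\bar y)}\Big(\frac14\Big)^{n-\wt(\bar y)} .$$
Taking $\bar y=\bar0$ gives the estimate of the density. For $\bar y\ne\bar0$, we have $|\widehat f(\bar y)|\le|\widehat h(\bar y)|$. So $\eta_\tau(f)$ is at most the probability that a binomial variable with parameters $n$ and $3/4$ is less than $\tau n$. Hoeffding's inequality bounds this by $e^{-2(3/4-\tau)^2n}$.
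\end{proof}

Together with the bound of Fon-Der-Flaass, the theorem gives three regimes.

\begin{corollary}\label{c:regimes}
Fix $0<\varepsilon<1/6$ and $0<\tau\le1$. Let $\mu_n$ be the minimum of $\eta_\tau(f)$ over the Boolean functions in $n$ variables with density in $[\varepsilon,1/2-\varepsilon]$. As $n\to\infty$,
$$\mu_n=\begin{cases}0&\text{if }\tau<2/3,\\ 2^{-\Theta(n)}&\text{if }2/3<\tau<3/4,\\ \Theta(1)&\text{if }\tau>3/4.\end{cases}$$
\end{corollary}
\begin{proof}
In the first case, take an equitable partition with quotient matrix $[[0,3T],[T,2T]]$ on $3T$ of the variables, $T=\lfloor n/3\rfloor$. In the second case, $\mu_n\ne0$ by Lemma~\ref{l:third}, so $\mu_n\ge4^{-n}$; the upper bound is Theorem~\ref{th:stable}(ii). The third case follows from Theorem~\ref{th:stable}(i).
\end{proof}

\section{Sizes of orthogonal arrays of high strength}\label{s:oa}

The size of an OA$(N,n,2,t)$ is a multiple of $2^t$. In this section we ask when a much higher power of $2$ is forced.

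\begin{theorem}\label{th:oa}
\begin{itemize}
\item[\rm(i)] Suppose that an OA$(N,n,2,t)$ exists with $t+1\ge\tau n$, where $3/4<\tau<1$. If $N/2^n$ has denominator $2^k$, $k\ge1$, then
$$\frac N{2^n}\ge\frac12\,(4-4\tau)^{-(k-1)/2}.$$
In particular, for fixed $\tau$, if $N\le2^{n+o(n)}$, then $N$ is divisible by $2^{n-o(n)}$.
\item[\rm(ii)] For every $0<\tau<3/4$, there is $\beta>0$ such that for all sufficiently large $n$, an OA$(N,n,2,\lfloor\tau n\rfloor)$ exists for every $N\ge n2^n$ divisible by $2^{n-\lfloor\beta n\rfloor}$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $f$ be the multiplicity function, $\rho=N/2^n$, and $g=f-\rho$. Since $f\ge0$, Lemma~\ref{l:third} gives
$$0\le\E\,(g+\rho)(g-\rho)^2=\rho^3-\rho\,\Var f .$$
So $\Var f\le\rho^2$, and Lemma~\ref{l:face} applies.

(ii) Choose $0<\varepsilon<1/2$ with $(1/2+\varepsilon)^2<1-\tau$. By the Gilbert--Varshamov bound \cite[Ch.~1]{MWS}, there is $0<\beta\le1/6$ with the following property. For large $n$ and every length $m\ge n/4$, there is a binary linear code of length $m$, dimension $k=\lfloor\beta n\rfloor$, and distance at least $(1/2-\varepsilon)m$. Write
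$$N/2^n=L+\ell/2^k,\qquad L\ge n,\quad0\le\ell<2^k,$$
with integer $L$ and $\ell$.

\emph{Step 1: a function with the required mean.} Let $B\subset\F_2^k$ consist of the binary expansions of $0,\ldots,\ell-1$. This set is a disjoint union of at most $k$ faces, and the absolute values of the Fourier coefficients of the indicator of a face sum to $1$. Let $M$ be a generator matrix of a code of length $n$ as above, and put $f_0(\bar x)=1_B(M\bar x)$. Then $\E f_0=\ell/2^k$, all coefficients $\widehat f_0(\bar y)$ are multiples of $2^{-k}$ of absolute value at most $1$, and
$$\sum_{\bar y}|\widehat f_0(\bar y)|\le k .$$
All words in the spectrum of $f_0$ have weight at least $(1/2-\varepsilon)n$. Let $Y$ be the set of those of weight at most $\tau n$.

\emph{Step 2: cancelling the coefficients in $Y$.} For $\bar y\in Y$, let $Z$ be the set of zero coordinates of $\bar y$. Then $n/4\le|Z|\le(1/2+\varepsilon)n$. Let $M_{\bar y}$ be a generator matrix of a code as above on the coordinates $Z$, padded with zero columns. Choose a set $B_{\bar y}\subset\F_2^k$ of size $2^k|\widehat f_0(\bar y)|$ and a vector $\bar s_{\bar y}\in\F_2^k$, and put
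$$p_{\bar y}(\bar x)=\mathrm{sgn}\big(\widehat f_0(\bar y)\big)\,\chi_{\bar y}(\bar x)\,1_{B_{\bar y}}(M_{\bar y}\bar x+\bar s_{\bar y}).$$
This function takes the values $0,\pm1$, and its Fourier coefficient at $\bar y$ is $\widehat f_0(\bar y)$. Its other nonzero coefficients are at words $\bar y+\bar z$, where $\bar z$ is a nonzero codeword supported on $Z$. The number of zeros of such a word is at most
$$(1/2+\varepsilon)|Z|\le(1/2+\varepsilon)^2n<(1-\tau)n .$$
Hence the integer-valued function
$$f=L+f_0-\sum_{\bar y\in Y}p_{\bar y}$$
has mean $N/2^n$, and all words in its spectrum have weight greater than $\tau n$.

\emph{Step 3: nonnegativity.} Choose the vectors $\bar s_{\bar y}$ independently and uniformly. For a fixed $\bar x$, the events $p_{\bar y}(\bar x)\ne0$ are independent, and their probabilities $|\widehat f_0(\bar y)|$ sum to at most $k$. The probability that at least $n$ of them occur is at most
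$$k^n/n!\le(ek/n)^n\le(e/6)^n<2^{-n}.$$
So for some choice, fewer than $n$ of the functions $p_{\bar y}$ are nonzero at each vertex. Then $f\ge0$, and $f$ is the required array.
\end{proof}

\section{Signed equitable partitions}\label{s:signed}

An integer-valued solution $f$ of \eqref{eq:eq} will be called a \emph{signed partition} of level $\tau=(b+c)/2n$ and density $\rho=c/(b+c)$. Its \emph{defect} is
$$\Delta(f)=\E\,f(f-1)=\Var f-\rho(1-\rho).$$
The proportion of vertices with $f(\bar x)\notin\{0,1\}$ is at most $\Delta(f)/2$. In particular, the signed partitions of defect $0$ are exactly the equitable partitions.

\begin{theorem}\label{th:signed}
\begin{itemize}
\item[\rm(i)] For every rational $0<\tau<3/4$, there are $C,\gamma>0$ with the following property. Suppose that some cube has an equitable partition of level $\tau$ and density $\rho_0$. Then for every dyadic rational $\rho\in(0,1)$, some cube has a signed partition $f$ of level $\tau$ and density $\rho$ with
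$$\Delta(f)\le C\,|\rho-\rho_0|^\gamma .$$
\item[\rm(ii)] If $3/4<\tau<1$, then a signed partition of level $\tau$ whose density has denominator $2^k$, $k\ge1$, has defect at least $\big((4-4\tau)^{1-k}-1\big)/4$.
\end{itemize}
\end{theorem}

In (i), one can always take $\rho_0=1/2$, using a linear function. For $\tau=2/3$, one can also take $\rho_0=1/4$, $3/8$, or $7/16$. Part (ii) is immediate from Lemma~\ref{l:face} and $\rho(1-\rho)\le1/4$. The rest of the section proves (i).

\subsection{Weighted Cayley graphs}

Let $V$ be a finite vector space over $\F_2$, and let $\nu$ be a probability distribution on $V$ with rational values. The \emph{rate} of a character $\chi$ of $V$ is $\nu\{v:\chi(v)=-1\}$. We call $(V,\nu,G)$ a \emph{$\tau$-triple} if $G:V\to\mathbb Z$ and every nontrivial character in the Fourier expansion of $G$ has rate $\tau$. The mean and the variance of a triple are those of $G$ under the uniform distribution on $V$.

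\begin{lemma}\label{l:ops}
Let $\tau>0$.
\begin{itemize}
\item[\rm(i)] A $\tau$-triple gives a $\tau'$-triple with the same mean and variance, for every rational $0<\tau'\le\tau$.
\item[\rm(ii)] Two $\tau$-triples give a $\tau$-triple whose mean and variance are the sums of their means and of their variances.
\item[\rm(iii)] A $\tau$-triple of mean $\rho\in(0,1)$ gives a signed partition of level $\tau$ and density $\rho$ with no larger variance.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Mix $\nu$ with the point mass at $0$.

(ii) Take $G_1(x_1)+G_2(x_2)$ on $V_1\times V_2$, with the distribution $\nu_1\times\nu_2$.

(iii) Choose a list $v_1,\ldots,v_n$ in which each $v$ occurs $n\nu(v)$ times, and put $f(\bar x)=G(v_0+\sum_ix_iv_i)$. A character of rate $\tau$ becomes, up to sign, a character of weight $\tau n$. So for every $v_0\in V$, the function $f$ has mean $\rho$ and satisfies \eqref{eq:eq} with $c=2\tau n\rho$ and $b=2\tau n(1-\rho)$. The average of $\E f^2$ over $v_0$ is $\E G^2$, so some $v_0$ is suitable.
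\end{proof}

The next lemma removes characters of a wrong rate with the help of a triple of smaller rate.

\begin{lemma}\label{l:corr}
Let $H:V\to\mathbb Z$. Assume that all nontrivial characters in the expansion of $H$ have rate $\tau$ under $\nu$, except for those in a set $X$, which have rate $\sigma$ and coefficient $2^{-k}$. Let $(V',\nu',G')$ be a $\tau'$-triple of mean $2^{-k}$, where
$$\sigma+(1-\sigma)\tau'=\tau .$$
Then there is a $\tau$-triple of mean $\E H$ and variance at most $\Var H+|X|\,\Var G'$.
\end{lemma}
\begin{proof}
On $V\times(V')^X$, define the integer-valued function
$$G\big(x,(x_\chi)_{\chi\in X}\big)=H(x)-\sum_{\chi\in X}\chi(x)\,G'(x_\chi).$$
Define a distribution on this space as follows. Draw $v$ from $\nu$. Then, independently for each $\chi\in X$, put $v_\chi=0$ if $\chi(v)=-1$, and draw $v_\chi$ from $\nu'$ otherwise.

The constant term of $G'$ cancels the characters from $X$. The other characters of $H$ keep their rates. Each new character has the form $\chi(x)\chi'(x_\chi)$, with $\chi'$ of rate $\tau'$, so its rate is $\sigma+(1-\sigma)\tau'=\tau$. The functions $\chi(x)(G'(x_\chi)-2^{-k})$ are orthogonal to each other and to all functions of $x$. This gives the mean and the variance.
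\end{proof}

\subsection{Triples of small variance}

Let $\delta_k$ be the indicator of $0$ in $\F_2^k$. All its Fourier coefficients equal $2^{-k}$. With the uniform distribution, it is a $\frac12$-triple of mean $2^{-k}$ and variance $2^{-k}-4^{-k}$. Apply Lemma~\ref{l:corr} with $H=G'=\delta_k$, $\sigma=\tau'=1/2$, and $X$ the set of all nontrivial characters. The result is a $\frac34$-triple $(V_k,\nu_k,H_k)$ of variance at most $1-2^{-k}$. Thus,
\begin{equation}\label{eq:dense}
\E H_k=2^{-k},\qquad\E H_k^2\le1 .
\end{equation}
Giving up an arbitrarily small part of the rate, we can make the variance exponentially small.

\begin{proposition}\label{p:sparse}
For every rational $0<\tau<3/4$, there are $C>0$ and $0<\gamma\le1$ such that for each $k\ge1$, there is a $\tau$-triple of mean $2^{-k}$ and variance at most $C2^{-\gamma k}$.
\end{proposition}
\begin{proof}
For $\tau\le1/2$, use $\delta_k$ and Lemma~\ref{l:ops}(i). For $\tau>1/2$, put
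$$\sigma=\frac32-2\tau\in\Big(0,\frac12\Big),\qquad\tau'=\frac{\tau-\sigma}{1-\sigma}.$$
Then $0<\tau'\le\tau-\sigma/4$. As $\sigma$ grows when $\tau$ decreases, finitely many steps $\tau\mapsto\tau'$ lead to a value not exceeding $1/2$. By induction on the number of steps, we may assume that the claim holds for $\tau'$, with constants $C'$ and $\gamma'$.

Let $j=\lfloor\gamma'k/2\rfloor<k$, and consider
$$H(x,y)=H_{k-j}(x)\,\delta_j(y)\qquad\text{on }V_{k-j}\times\F_2^j .$$
By \eqref{eq:dense}, $\E H=2^{-k}$ and $\Var H\le2^{-j}$. Define $\nu$ as follows. With probability $1-2\sigma$, take $(v,0)$, where $v$ is drawn from $\nu_{k-j}$. With probability $2\sigma$, take a uniform element of the product.

A character in the expansion of $H$ that depends on $x$ has rate $(1-2\sigma)\frac34+\sigma=\tau$. The $2^j-1$ nontrivial characters that depend only on $y$ have rate $\sigma$ and coefficient $2^{-k}$. Lemma~\ref{l:corr} gives a $\tau$-triple of mean $2^{-k}$ and variance at most
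$$2^{-j}+2^jC'2^{-\gamma'k}\le(2+C')\,2^{-\gamma'k/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:signed}(i)]
The given equitable partition is a $\tau$-triple, with $\nu$ uniform on the vectors $\bar e_i$. It has mean $\rho_0$ and variance $\rho_0(1-\rho_0)$. Write $|\rho-\rho_0|=\sum_{k\in I}2^{-k}$, where $I$ is a finite set of positive integers. By Lemma~\ref{l:ops}(ii), we can add the triples of Proposition~\ref{p:sparse} for all $k\in I$, each taken with the sign of $\rho-\rho_0$. Lemma~\ref{l:ops}(iii) then gives a signed partition $f$ of density $\rho$ with
$$\Delta(f)\le\rho_0(1-\rho_0)-\rho(1-\rho)+C\sum_{k\in I}2^{-\gamma k}\le|\rho-\rho_0|+\frac{C\,|\rho-\rho_0|^\gamma}{1-2^{-\gamma}} .$$
Since $\gamma\le1$, this is the claim, with a new constant $C$.
\end{proof}

\section{Continuation of local partitions}\label{s:local}

Following \cite{KV}, an \emph{$r$-local partition} with a given quotient matrix is a $\{0,1\}$-valued function on the words of weight at most $r$ that satisfies \eqref{eq:eq} at all words of weight less than $r$. It is known that an eigenfunction is determined by its values on a sufficiently large ball, see \cite{Vas}. The new point below is that the continuation is automatically Boolean.

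\begin{theorem}\label{th:local}
Let $[[a,b],[c,d]]$ be an admissible matrix, $w=(b+c)/2$, and $r=\min(w,n-w)$. Then every $r$-local partition with this matrix has a unique continuation to an equitable partition of $Q_n$.
\end{theorem}
\begin{proof}
By (b), $w$ is an integer. Put $\rho=c/(b+c)$. If $b\ne c$, then the denominator of $\rho$ is a power of $2$ that is at least $4$ and divides $2w$, so $w$ is even. In this case (c) also gives $w\le2r$.

\emph{Step 1: a real continuation.} Let $U$ be the span of the characters of weight $w$; its dimension is $\binom nr$. A function $f$ satisfies \eqref{eq:eq} if and only if $g=f-\rho\in U$. For every $(r+1)$-face $\Gamma$ and every $g\in U$,
\begin{equation}\label{eq:face}
\sum_{\bar x\in\Gamma}g(\bar x)=0\ \text{ if }w\ge n/2,\qquad\sum_{\bar x\in\Gamma}(-1)^{\wt(\bar x)}g(\bar x)=0\ \text{ if }w<n/2 .
\end{equation}
Indeed, a word of weight $w$ has a one in some direction of $\Gamma$ in the first case, and a zero in the second. Every word of weight greater than $r$ is the heaviest vertex of some $(r+1)$-face. So, by \eqref{eq:face}, $g$ is determined by its restriction to the ball of radius $r$.

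This restriction belongs to the space $U'$ of functions on the ball that satisfy $\sum_ig(\bar x+\bar e_i)=(a-c)g(\bar x)$ whenever $\wt(\bar x)<r$. For $j<r\le n/2$, the inclusion matrix of $j$-subsets versus $(j+1)$-subsets has rank $\binom nj$ \cite{Gott}. Solving the equations weight by weight, we find
$$\dim U'=1+\sum_{j<r}\Big(\binom n{j+1}-\binom nj\Big)=\binom nr .$$
Hence the restriction is a bijection from $U$ onto $U'$. The local partition therefore has a unique real continuation $f=\rho+g$ with $g\in U$.

\emph{Step 2: integrality.} If $w<n/2$, the second relation in \eqref{eq:face} also holds for $f$. If $w\ge n/2$, the sum of $f$ over an $(r+1)$-face is $2^{r+1}\rho$. This number is an integer: either $\rho=1/2$, or the denominator of $\rho$ is a power of $2$ not exceeding $2w\le4r\le2^{r+1}$. In both cases, $f$ is integer-valued by induction on the weight.

\emph{Step 3: the defect vanishes.} Consider
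$$q=f(f-1)=g^2+(2\rho-1)g-\rho(1-\rho).$$
By Step 2, $q\ge0$. The sum of two words of weight $w$ has even weight not exceeding $2r$. The middle term is absent if $b=c$; otherwise, $w$ itself is even and at most $2r$. So $q$ is a combination of characters of even weights not exceeding $2r$.

It follows that $q(\bar x+\bar1)=q(\bar x)$, where $\bar1$ is the all-one word. It also follows, by the symmetrization argument of \cite{MP}, that the average of $q$ over the words of weight $j$ is a polynomial in $j$ of degree at most $2r$. This polynomial vanishes at $j=0,\ldots,r$, because the local partition is Boolean. By symmetry, it vanishes at $j=n-r,\ldots,n$. These are at least $2r+1$ distinct points, so the polynomial is zero. Since $q\ge0$, we conclude that $q=0$, and $f$ is Boolean.
\end{proof}

For the matrices on the correlation-immunity bound, $r=n/3$. The case $n=12$ is the observation from \cite{KV,Kro} mentioned in the introduction.

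\section{Discussion}\label{s:disc}

Theorem~\ref{th:signed} limits the possible ways of classifying the extremal densities. Take dyadic densities that violate the condition of \cite{KV} and tend to $1/4$, $3/8$, $7/16$, or $1/2$. For them, there are signed partitions of level exactly $2/3$ with defect tending to $0$. So that condition is not stable. More generally, no argument that tolerates a small constant defect can show that one of these four densities is isolated, or that the denominators are bounded. Above level $3/4$, Lemma~\ref{l:face} is exactly such an argument.

Three questions remain. The first is the original one: is there a Boolean function on the bound $2n/3-1$ with a new density? By Theorem~\ref{th:local}, for $n=24$ it suffices to find an $8$-local partition with matrix $[[1,23],[9,15]]$, $[[3,21],[11,13]]$, or $[[7,17],[15,9]]$.

The second is the stable counterpart of the first. Suppose that $\tau_n\to3/4$ and that Boolean functions $f_n$ satisfy $\eta_{\tau_n}(f_n)\to0$. Are $0$, $1/3$, $1/2$, $2/3$, and $1$ the only possible limits of their densities?

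The third concerns Theorem~\ref{th:oa}(ii): for $2/3<\tau<3/4$, can the bound $n2^n$ be replaced by $O(2^n)$?

\end{document}
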